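\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{times,amsmath,amssymb,amsthm,bm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bv}{\bm{v}}
\newcommand{\balpha}{\bm{\alpha}}
\newcommand{\bbeta}{\bm{\beta}}
\newcommand{\wt}{\widetilde}

\title{A short proof of optimal neural network approximation\\ on sets with low intrinsic dimension}
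\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of \citet{NL} on $s$-H\"older functions restricted to sets of intrinsic dimension $d$. It states that fully connected ReLU networks with width $O(N)$, depth $O(L+L\sqrt{\log L/\log N})$ and parameters polynomial in $N$ attain uniform error $O((NL)^{-2s/d})$. The difficult step is to memorize Taylor coefficients on an arbitrary collection of grid cells. We merge the index of a cell and its coefficient into one real number, so that the coefficient can be read off from the distance between the index and a finite set. Distances are stable under perturbation, so this set need only be generated approximately, and an orbit of a sawtooth map does so. The proof uses no exact digit extraction, general interpolation theorem, projection lemma or median smoothing, and it assumes no earlier result about neural networks.
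\end{abstract}

\section{Introduction}

High-dimensional data often occupy a small part of their ambient space, and neural networks appear to benefit from this. Approximation theory makes the benefit precise by asking how large a network must be to approximate a smooth function on a given subset of $\R^D$.

On a full cube, the required size is governed by the ratio of $D$ to the smoothness $s$ \citep{Y17,YZ,Lu}. On manifolds and on sets with low Minkowski dimension, $D$ can be replaced by an intrinsic dimension $d$. This was first shown for wide networks of small depth \citep{SH,NI}. \citet{NL} obtained the optimal network size for every ratio of width to depth, with controlled parameters and with a covering assumption at only one scale. Their results on compositional models and regression build on this theorem.

The original proof has many components. Its core is a memorization result that refines a construction of \citet{Vardi}. Inputs are projected to a line, inputs and labels are written into separate digit strings, and a decoder extracts the digits and tests for a match. The proof also needs a step-function network and a version of median smoothing for subsets, and it imports six results from \citet{Lu}, \citet{Park} and \citet{Ou}.

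Two later papers revisit these components. \citet{Nagler} proves the sharp rate $(N^2L^2\log N)^{-s/D}$ on the full cube and simplifies the proofs of piecewise linear interpolation, digit extraction and median smoothing. That construction retains all three tools, and its rate involves the ambient dimension. \citet{YY} obtain width--depth trade-offs for memorizing separated points. They also use projection, digit extraction and matching, and their theorem does not bound the parameters. We show that approximation on low-dimensional sets requires none of these tools.

Our contribution has two parts.
\begin{itemize}
\item \textbf{An elementary proof of the approximation theorem.} We prove the theorem of Nagler and Langer with the same width, depth, parameter bound and error, for all $s>0$ (Theorem~\ref{thm:main}). One triangle wave locates the input, forms a partition of unity, multiplies numbers and reads the stored coefficients.
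\item \textbf{Memorization by computing a distance.} We replace exact decoding and matching by the distance from the input to an orbit of a sawtooth map (Proposition~\ref{prop:memory}). The resulting network is described by three explicit formulas.
\end{itemize}

\section{Preliminaries}

We work in the setting of \citet{NL}.

\begin{definition}[Fully connected networks]
Let $\sigma(t)=\max\{t,0\}$ act on vectors coordinatewise. A network of depth $L$ is a map $A_L\circ\sigma\circ A_{L-1}\circ\cdots\circ\sigma\circ A_0$ with affine $A_i$. Its width is the largest dimension of a layer, and its parameters are the coefficients of the $A_i$. The class $\Fcal_{p,q}(N,L,B)$ consists of the networks $\R^p\to\R^q$ with width at most $N$, depth at most $L$ and parameters in $[-B,B]$.
\end{definition}

\begin{definition}[H\"older functions]
Let $S=\prod_{j=1}^D[a_j,b_j]$ with $a_j<b_j$, let $s,C>0$, and put $k=\lfloor s\rfloor$. A function $f\in C^k(S)$ belongs to $\Hcal_s(S,C)$ if $\|\partial^{\balpha}f\|_\infty\le C$ for $|\balpha|\le k$ and
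\[
|\partial^{\balpha}f(\bx)-\partial^{\balpha}f(\by)|\le C\|\bx-\by\|_\infty^{s-k}
\qquad\text{for } |\balpha|=k \text{ and } \bx\ne\by .
\]
\end{definition}

Nagler and Langer do not list the supremum bound for $|\balpha|=k$. For $s\ge1$ it follows from their conditions by the mean value theorem, after enlarging $C$. For $s<1$ it is the bound $|f|\le C$, which is implicit in any uniform statement about networks with bounded parameters.

We use smoothness only through Taylor's theorem. The Taylor polynomial of $f$ at $\by\in S$, expanded in monomials as $P_{\by}(\bx)=\sum_{|\balpha|\le s}c_{\balpha}(\by)\bx^{\balpha}$, satisfies
\begin{equation}\label{eq:taylor}
|c_{\balpha}(\by)|\lesssim1,\qquad |f(\bx)-P_{\by}(\bx)|\lesssim\|\bx-\by\|_\infty^s\quad\text{for }\bx\in S .
\end{equation}
Our proof therefore also covers the other common convention for integer $s$, in which the derivatives of order $s-1$ are Lipschitz.

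\begin{definition}[Covering number and Minkowski dimension]
For bounded $\Mcal\subset\R^D$, let $\Ncal(r,\Mcal,\|\cdot\|_\infty)$ be the least number of sup-norm balls of radius $r$ that cover $\Mcal$. The Minkowski dimension is $\dim_M(\Mcal)=\limsup_{r\to0}\log\Ncal(r,\Mcal,\|\cdot\|_\infty)/\log(1/r)$.
\end{definition}

\noindent\textbf{Notations.} Both $a\lesssim b$ and $a=O(b)$ mean $a\le cb$ for a constant $c$, and $a\asymp b$ means $a\lesssim b\lesssim a$. Constants may depend on $D,s,d,S,C$ and on the constants in the hypotheses. They never depend on $f$, $\Mcal$, the accuracy or the size parameters of a network. The triangle wave is
\[
\Lambda(t)=\operatorname{dist}(t,2\Z),
\]
and $T^k$ denotes the $k$-th iterate of a map $T$.

\section{Approximation on sets with small covering numbers}

Following Nagler and Langer, we write $\phi\in\wt\Fcal(N,L,B)$ if $\phi\in\Fcal(cN,cL,B^c)$ for a constant $c$. We always take $N\ge2$, since the depth bound below is undefined for $N=1$.

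\subsection{Main result}

\begin{theorem}[{\citealp[Theorem 3.1]{NL}}]\label{thm:main}
Let $s,d,\eps>0$ and $f\in\Hcal_s(S,C)$. Suppose that $\Mcal\subseteq S$ satisfies $\Ncal(\eps^{1/s},\Mcal,\|\cdot\|_\infty)\lesssim\eps^{-d/s}$, and that the integers $N\ge2$ and $L\ge1$ satisfy $N^2L^2\asymp\eps^{-d/s}$. Then some network
\[
\phi\in\wt\Fcal_{D,1}\bigl(N,\;L+L\sqrt{\log L/\log N},\;N\bigr)
\]
has error $\sup_{\bx\in\Mcal}|f(\bx)-\phi(\bx)|\lesssim\eps\asymp(NL)^{-2s/d}$.
\end{theorem}

The original statement singles out the rate $(NL)^{-2s/d}$ for the case $\dim_M(\Mcal)=d$. Here, as in the original proof, that case is understood under the standing covering hypothesis. The dimension alone guarantees the hypothesis for every exponent $d'>d$.

\subsection{Outline and main tool of the proof}

The proof is in Appendix~\ref{app:main}. We use grids of mesh $1/K\asymp\eps^{1/s}$. Only $J\lesssim N^2L^2$ cells meet $\Mcal$, and on each of them $f$ is within $O(\eps)$ of a polynomial. The network computes the index of the cell containing $\bx$, retrieves the coefficients and evaluates the polynomial.

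The index is easy to compute on alternate cells, because $t-\Lambda(t)=2k$ for $t\in[2k,2k+1]$. A partition of unity, also built from $\Lambda$, combines $4^D$ shifted grids and ignores each of them where this formula fails. All indices are below $Q=N^\tau$, and accuracy $1/Q$ suffices for the coefficients, where $\tau\lesssim1+\log L/\log N$. The following proposition retrieves them.

\begin{proposition}\label{prop:memory}
Let $N\ge2$ and $\tau,J\ge1$ be integers and $Q=N^\tau$. Let $Z\subseteq\{0,\dots,Q-1\}$ have at most $J$ elements, with labels $y_z\in[-1,1]$. Then there is a network
\[
\psi\in\wt\Fcal_{1,1}\bigl(N,\;\tau+\sqrt{J\tau}/N,\;N\bigr)
\]
with $\psi(\R)\subseteq[-1,1]$ and $|\psi(z)-y_z|\le4/Q$ for all $z\in Z$. The implied constant is absolute.
\end{proposition}

The idea is to store the single number $a_z=z+(1+y_z)/4$ for each sample. No other stored number is closer to $z$, so the distance from $z$ to the stored set determines $y_z$. We split $Z$ into consecutive blocks of size $\ell$. The numbers $a_z/Q$ of one block are followed, to within $Q^{-2}$, by an orbit of the map $t\mapsto\Lambda(Q^2t)$, because every branch of this map covers $[0,1]$. The network looks up the starting point of the orbit in depth $O(\tau+J/(N^2\ell))$. It then runs through the orbit in depth $O(\ell\tau)$ and records the smallest distance. Balancing these two terms gives the proposition, and with it the square root in Theorem~\ref{thm:main}.

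\begin{table}[t]
\centering\small
\begin{tabular}{lll}
\toprule
Task & \citet{NL} & This proof\\
\midrule
Locate the cell & two-scale step-function network & $t-\Lambda(t)$\\
Reduce to one dimension & projection lemma \citep{Park} & index of the cell\\
Find the block & interpolation theorem \citep{Ou} & formulas \eqref{eq:row} and \eqref{eq:column}\\
Read the block & two ternary codes, digit extraction \citep{Ou} & one orbit\\
Select the label & equality test and gate & minimum distance\\
Treat cell boundaries & median smoothing \citep{Lu} & partition of unity\\
Multiply & monomial networks \citep{Lu} & Lemma~\ref{lem:product}\\
\bottomrule
\end{tabular}
\caption{Components of the two proofs of Theorem~\ref{thm:main}. Everything in the last column is proved below.}
\label{tab:compare}
\end{table}

\medskip
\noindent\textit{Relation to earlier proofs.} Table~\ref{tab:compare} compares the two arguments. A continuous network cannot extract digits exactly from every real number, so exact decoders need codes that keep away from the jumps of the digit maps. A distance is Lipschitz in the stored points. It can be computed from an approximate orbit, and it finds the matching sample and returns its label in one operation. This use of a distance is the main simplification. A second one is that the block lookup has to be correct only at integers, where two explicit formulas suffice.

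The other ideas have precedents. Storing consecutive blocks in single numbers and scanning the relevant block is the scheme of \citet{Vardi}, which builds on the bit extraction of \citet{BMM}. Prescribing an orbit through inverse branches is classical symbolic dynamics. \citet{Pia} and \citet{Boue} use chaotic orbits to fit data with one parameter, and \citet{YZ} use a related lookup for periodic activations. Selecting first a group and then one of its members appears in \citet{Yun} and \citet{KL}. Iterated sawtooth networks are due to \citet{Tel}, and their use for squaring to \citet{Y17}, with a wide version in \citet{Lu}. Partitions of unity over subgrids are used by \citet{YZ}. The staircase $t-\Lambda(t)$ with four shifted hat functions appears in \citet{ZSY}, for an activation function that contains the triangle wave.

\section{Discussion}

The geometry of $\Mcal$ enters the proof only through the number $J$ of occupied cells. For any subset of $S$ and $\eps\le1$, the construction gives error $O(\eps)$ with width $O(N)$ and depth $O(\tau+\sqrt{J\tau}/N)$, where $\tau\asymp1+\log(1/\eps)/\log N$. The applications to compositional models and regression in \citet{NL} use only the statement of Theorem~\ref{thm:main}, so the present proof can be substituted there.

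Part of the saving comes from proving only what the theorem needs. Proposition~\ref{prop:memory} fits real labels approximately at integer inputs, whereas the memorization results of \citet{NL} and \citet{YY} fit discrete labels exactly at arbitrary separated inputs. Our constants grow exponentially in $D$, as do those of the original proof. We also treat the coefficients of different cells as unrelated, so we do not recover the logarithmic gain that \citet{Nagler} obtains on the full cube.

\appendix

\section{Proofs of the main results}\label{app:main}

Every network below has width $O(N)$ and parameters at most $N^{O(1)}$, so only the depth needs to be recorded. We say that a map has \emph{cost} $\lambda\ge1$ if it agrees on its domain with a network in $\wt\Fcal(N,\lambda,N)$.

\medskip\noindent\textit{Identity and parallelization.} The formula $t=\sigma(t)-\sigma(-t)$ carries a number through a layer with two neurons. We can thus pad a network to a larger depth, carry $O(N)$ numbers alongside it, and run a bounded number of networks in parallel. The maps $|t|=\sigma(t)+\sigma(-t)$ and $\min\{t,u\}=t-\sigma(t-u)$ have cost $1$.

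\medskip\noindent\textit{Composition.} We join consecutive networks by an identity layer, so their weight matrices are never multiplied. Costs then add. In particular, $n$ steps of cost $\lambda$ with a common implied constant have cost $n\lambda$, with a constant independent of $n$.

\subsection{Proof of Theorem~\ref{thm:main}}

If $\eps>1$, take $\phi=0$. Otherwise, rescale the coordinates and divide $f$ by a constant, so that $S=[0,1]^D$ and \eqref{eq:taylor} holds with $|c_{\balpha}(\by)|\le1$. Both changes have cost $1$. The set $\Mcal$ is now covered by $O(N^2L^2)$ balls of radius $O(\eps^{1/s})$.

Let $K=\lceil\eps^{-1/s}\rceil$, and let $\tau$ be the least integer with $Q=N^\tau\ge\max\{(K+2)^D,1/\eps\}$. Since $\log(1/\eps)\lesssim\log(NL)$,
\begin{equation}\label{eq:tau}
1\le\tau\lesssim1+\log L/\log N\lesssim L .
\end{equation}

\noindent\textbf{Step 1: Cells and their indices.}
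The function $\rho(t)=\sigma(1-2\Lambda(t-\frac12))$ consists of hats of height one over the intervals $[2k,2k+1]$, $k\in\Z$. Its translates by $0,\frac12,1,\frac32$ sum to one. For $\bv\in V=\{0,\frac12,1,\frac32\}^D$ and $\bx\in[0,1]^D$, put $t_j=Kx_j+v_j$ and
\[
\rho_{\bv}(\bx)=\prod_{j=1}^D\rho(t_j),\qquad
z_{\bv}(\bx)=\sum_{j=1}^D(K+2)^{j-1}\bigl(t_j-\Lambda(t_j)\bigr).
\]
Then $\rho_{\bv}\ge0$ and $\sum_{\bv\in V}\rho_{\bv}=1$. All coefficients and all arguments of $\Lambda$ in these formulas lie in $[-Q,Q]$. By Lemmas~\ref{lem:layer} and~\ref{lem:wave}, the map $z_{\bv}$ and each factor $\rho(t_j)$ have cost $\tau$.

Suppose $\rho_{\bv}(\bx)>0$. Then $t_j\in[\beta_j,\beta_j+1]$ for even integers $0\le\beta_j\le K+1$, and $t_j-\Lambda(t_j)=\beta_j$. Hence $z_{\bv}(\bx)$ belongs to $\{0,\dots,Q-1\}$ and determines the cell $(\bbeta-\bv+[0,1]^D)/K$, which contains $\bx$. Each ball of the cover meets $O(1)$ such cells, because $1/K\asymp\eps^{1/s}$. So each of the sets
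\[
Z_{\bv}=\{z_{\bv}(\bx):\bx\in\Mcal,\ \rho_{\bv}(\bx)>0\}
\]
has at most $J$ elements, for a positive integer $J\lesssim N^2L^2$.

\medskip\noindent\textbf{Step 2: Coefficients.}
For $z\in Z_{\bv}$, choose a point $\by_{\bv,z}\in\Mcal$ in the cell with index $z$. For each $\bv\in V$ and $|\balpha|\le s$, Proposition~\ref{prop:memory} gives a network $\psi_{\bv,\balpha}\colon\R\to[-1,1]$ of cost $\tau+L\sqrt\tau$ with
\[
|\psi_{\bv,\balpha}(z)-c_{\balpha}(\by_{\bv,z})|\le4/Q\le4\eps\qquad\text{for }z\in Z_{\bv}.
\]
Define
\begin{equation}\label{eq:F}
F(\bx)=\sum_{\bv\in V}\rho_{\bv}(\bx)\sum_{|\balpha|\le s}\psi_{\bv,\balpha}\bigl(z_{\bv}(\bx)\bigr)\,\bx^{\balpha}.
\end{equation}
Let $\bx\in\Mcal$ and $\rho_{\bv}(\bx)>0$. Then $z=z_{\bv}(\bx)\in Z_{\bv}$, so the inner sum is within $O(\eps)$ of $P_{\by_{\bv,z}}(\bx)$. Since $\|\bx-\by_{\bv,z}\|_\infty\le1/K$, it is also within $O(\eps)$ of $f(\bx)$ by \eqref{eq:taylor}. Averaging with the weights $\rho_{\bv}(\bx)$ gives $|F(\bx)-f(\bx)|\lesssim\eps$.

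\medskip\noindent\textbf{Step 3: Products.}
Written out, \eqref{eq:F} is a sum of $O(1)$ products. Each has at most $D+1+s$ factors, of the form $\rho(t_j)$, $\psi_{\bv,\balpha}(z_{\bv}(\bx))$ or $x_j$. These lie in $[-1,1]$ for every $\bx\in[0,1]^D$, including points where $\rho_{\bv}(\bx)=0$. Compute the factors in parallel, multiply them using Lemma~\ref{lem:product}, and add the results. This gives a network $\phi$ with $|\phi-F|\lesssim1/Q\le\eps$ on $[0,1]^D$. By \eqref{eq:tau}, its cost is
\[
\tau+L\sqrt\tau\lesssim L+L\sqrt{\log L/\log N}. \tag*{$\square$}
\]

\subsection{Proof of Proposition~\ref{prop:memory}}

Put $\ell=\lceil\sqrt{J/\tau}/N\rceil$ and $R=\lceil J/(N\ell)\rceil$. Since $|Z|\le RN\ell$, there are integers $0=b_0\le b_1\le\dots\le b_{RN}=Q$ such that each block $Z_m=Z\cap[b_m,b_{m+1})$ has at most $\ell$ elements.

\medskip\noindent\textbf{Step 1: Labels as distances.}
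Let $a_z=z+(1+y_z)/4\in[z,z+\frac12]\subseteq[0,Q]$. Then $4|a_z-z|-1=y_z\le1$, whereas $4|a_{z'}-z|-1\ge1$ for $z'\ne z$. Therefore
\begin{equation}\label{eq:distance}
y_z=\min_{z'\in Z_m}\bigl(4|a_{z'}-z|-1\bigr)\qquad\text{for }z\in Z_m .
\end{equation}

\noindent\textbf{Step 2: Blocks as orbits.}
By Lemma~\ref{lem:wave}, there is a network $U$ of cost $\tau$ with $U(t)=\Lambda(Q^2t)$ on $[0,1]$. It maps each interval $[j/Q^2,(j+1)/Q^2]$, $0\le j<Q^2$, onto $[0,1]$.

List a nonempty block $Z_m$ as $z_0,\dots,z_{\ell-1}$, with repetitions if necessary. Set $u_\ell=0$. For $k=\ell-1,\dots,0$, take one of these intervals that contains $a_{z_k}/Q$, and choose in it a point $u_k$ with $U(u_k)=u_{k+1}$. Then $w_m=u_0\in[0,1]$ satisfies
\begin{equation}\label{eq:orbit}
|Q\,U^k(w_m)-a_{z_k}|\le1/Q\qquad\text{for }0\le k<\ell .
\end{equation}
For an empty block, set $w_m=0$.

\medskip\noindent\textbf{Step 3: Finding the starting point.}
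For integers $z$ and $b\le b'$, the indicator of $b\le z<b'$ equals
\[
\chi(z;b,b')=\sigma(z-b+1)-\sigma(z-b)-\sigma(z-b'+1)+\sigma(z-b').
\]
Arrange the blocks in $R$ rows of $N$ consecutive blocks. The endpoints and starting points of row $i$ form the vector
\[
\bm r_i=(b_{iN},\dots,b_{iN+N},\,w_{iN},\dots,w_{iN+N-1})\in[0,Q]^{2N+1}.
\]
On input $z$, compute
\begin{align}
(\hat b_0,\dots,\hat b_N,\,\hat w_0,\dots,\hat w_{N-1})&=\sum_{i=0}^{R-1}\chi(z;b_{iN},b_{iN+N})\,\bm r_i,\label{eq:row}\\
w(z)&=\sum_{j=0}^{N-1}\sigma\bigl(\hat w_j+\chi(z;\hat b_j,\hat b_{j+1})-1\bigr).\label{eq:column}
\end{align}
Let $z\in Z_m$. Then \eqref{eq:row} returns the vector of the row containing block $m$. Since $\hat w_j\in[0,1]$, the $j$-th term of \eqref{eq:column} is $\hat w_j$ if $\hat b_j\le z<\hat b_{j+1}$, and zero otherwise. Hence $w(z)=w_m$.

The map \eqref{eq:row} has one hidden layer with $4R$ neurons, $2N+1$ outputs and coefficients in $[-Q,Q]$. By Lemma~\ref{lem:layer}, it has cost $\tau+R/N$. Formula \eqref{eq:column} adds two layers of width $O(N)$ with bounded parameters.

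\medskip\noindent\textbf{Step 4: Scanning the orbit.}
For $z\in\R$, define
\begin{equation}\label{eq:psi}
\psi(z)=\min\Bigl\{1,\ \min_{0\le k<\ell}\bigl(4\,|Q\,U^k(w(z))-z|-1\bigr)\Bigr\}.
\end{equation}
This lies in $[-1,1]$ whatever values the networks $w$ and $U$ return. For $z\in Z_m$ we have $w(z)=w_m$, so \eqref{eq:distance} and \eqref{eq:orbit} give $|\psi(z)-y_z|\le4/Q$.

To compute \eqref{eq:psi}, start from $(z,w(z),1)$, apply the map
\[
(z,u,\mu)\mapsto\bigl(z,\ U(u),\ \min\{\mu,\,4|Qu-z|-1\}\bigr)
\]
$\ell$ times, and output the last coordinate. Each application has cost $\tau$, by Step~2 and Lemma~\ref{lem:layer}. The total cost is
\[
\tau+\frac RN+\ell\tau\lesssim\frac{J}{N^2\ell}+\ell\tau\le\tau+\frac{2\sqrt{J\tau}}{N}. \tag*{$\square$}
\]

\section{Auxiliary results}

Throughout, $N\ge2$ and $\tau\ge1$ are integers and $Q=N^\tau$.

\subsection{Wide layers and large coefficients}

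\begin{lemma}\label{lem:layer}
Let $g(\bx)=\sum_{i=1}^n\bm c_i\,\sigma(\bm a_i^\top\bx+b_i)$ have $O(N)$ inputs and outputs and all coefficients in $[-Q,Q]$. Then $g$ has cost $\tau+n/N$. In particular, an affine map with $O(N)$ inputs and outputs and coefficients in $[-Q,Q]$ has cost $\tau$.
\end{lemma}

\begin{proof}
By homogeneity, $g(\bx)/Q^2=\sum_i(\bm c_i/Q)\,\sigma((\bm a_i^\top\bx+b_i)/Q)$, and this sum has coefficients in $[-1,1]$. Evaluate $N$ of its neurons per layer, carrying $\bx$ and the partial sum. Then multiply by $N$ in each of $2\tau$ further layers. For an affine map $A$, write $A(\bx)=\sigma(A(\bx))-\sigma(-A(\bx))$.
\end{proof}

\subsection{The triangle wave}

\begin{lemma}\label{lem:wave}
The map $T\colon[0,1]\to[0,1]$, $T(t)=\Lambda(Nt)$, has cost $1$, and $T^k(t)=\Lambda(N^kt)$. In particular, $\Lambda(Q^2t)=T^{2\tau}(t)$ on $[0,1]$ and $\Lambda(t)=T^\tau(|t|/Q)$ on $[-Q,Q]$ both have cost $\tau$.
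\end{lemma}

\begin{proof}
On $[0,1]$ we have $T(t)=N\sigma(t)+2N\sum_{j=1}^{N-1}(-1)^j\sigma(t-j/N)$. The function $\Lambda$ is even and $2$-periodic, and $\Lambda(t)\in\pm t+2\Z$. Thus $\Lambda(N\Lambda(t))=\Lambda(Nt)$ for all real $t$, and the formula for $T^k$ follows by induction.
\end{proof}

\subsection{Products}

\begin{lemma}\label{lem:product}
For each fixed $n$, there is a map of cost $\tau$ that is within $n/Q$ of $t_1\cdots t_n$ on $[-1,1]^n$.
\end{lemma}

\begin{proof}
Let $q(t)=t(1-t)$ on $[0,1]$. Its piecewise linear interpolant at the points $j/N$ is
\[
g(t)=\Bigl(1-\frac1N\Bigr)\sigma(t)-\frac2N\sum_{j=1}^{N-1}\sigma(t-j/N)\ge0,
\]
which has cost $1$. On $[j/N,(j+1)/N]$, we have $q(t)-g(t)=N^{-2}q(Nt-j)$, since both sides are quadratics with leading coefficient $-1$ that vanish at the endpoints. On this interval $T(t)$ equals $Nt-j$ or $1-(Nt-j)$, and $q(u)=q(1-u)$. Hence $q=g+N^{-2}q\circ T$. Iterating this identity gives
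\[
h(t):=t-\sum_{k=0}^{\tau-1}N^{-2k}g(T^k(t))=t^2+Q^{-2}q(T^\tau(t)).
\]
The map $h$ has cost $\tau$, since each step applies $T$ once and updates a partial sum. The two expressions for $h$ show that $t^2\le h(t)\le\min\{t,\,t^2+1/Q\}$.

For $a,b\in[-1,1]$, the number $h(|a+b|/2)-h(|a-b|/2)$ therefore lies in $[-1,1]$ and is within $1/Q$ of $ab$. Apply this operation $n-1$ times. All factors and intermediate results lie in $[-1,1]$, so each application increases the error by at most $1/Q$.
\end{proof}

\end{document}
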